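# Validity of the Euler characteristic heuristic for t, F and conjunction fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** The p-values of random field theory replace the probability that a statistic exceeds a level somewhere by the expected Euler characteristic of its excursion set. This is known to be accurate for Gaussian fields. We prove it for Student t, F, Hotelling and Roy fields and for conjunctions, with a power-saving error bound that is uniform in the level and the degrees of freedom. For a t or F field with ν ≥ N+5 degrees of freedom in dimension N, the error at level u has exact order $u^{-3(\nu-N)/2-1}$. For Gaussian conjunctions, independent or correlated, the relative error is exponentially small. These results answer questions of Kuriki and Spodarev and of Pham.

## 1. The problem and the results

Let $M$ be a compact smooth manifold with corners of dimension $N\ge1$, for example a box, a smooth domain or a closed manifold. Let $X$ be a centered Gaussian field with unit variance, correlation $\rho$, and $C^3$ paths on a neighbourhood of $M$. We assume that $dX(t)$ is nondegenerate and that $|\rho(s,t)|<1$ for $s\ne t$. Stationarity is not assumed.

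Let $(Z,Y)$, with values in $\mathbb R^m\times\mathbb R^\nu$, consist of independent copies of $X$. Put
$$T=\sqrt\nu\,\frac{|Z|}{|Y|},\qquad\text{or, when } m=1,\qquad T=\sqrt\nu\,\frac{Z}{|Y|}.$$
In the first case $T^2/m$ is the F field. In the second, $T$ is the Student t field. We assume
$$k:=\nu-N\ge1,$$
so that almost surely $Y$ has no zero.

Take independent copies $T_1,\dots,T_n$ of $T$. The case $n=1$ is a single field, and $n\ge2$ is a *conjunction*. Define
$$A=\{t\in M:\min_iT_i(t)\ge u\},\qquad P=\mathbb P(A\neq\emptyset),\qquad p=\mathbb P(T(t)\ge u),$$
$$\Delta=\mathbb E\,\big|\chi(A)-1_{A\ne\emptyset}\big|\ \ge\ |\mathbb E\chi(A)-P|.$$
The *Euler characteristic heuristic* is the approximation $P\approx\mathbb E\chi(A)$. Exact formulas for $\mathbb E\chi(A)$ are due to Worsley [W], Worsley and Friston [WF] and Taylor [T]. They are standard tools in brain imaging.

### What was known

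For a Gaussian field, Taylor, Takemura and Adler [TTA] proved that the relative error is $O(e^{-cu^2})$. This extended work of Piterbarg and of Takemura and Kuriki [TK]. Later work covers nonconstant variance [C] and the joint tail of two Gaussian suprema [CX].

The paper [TTA] also gives an abstract error bound for general smooth fields. For fields with a $\chi^2$ denominator, Taylor and Worsley [TW, §2.2] note that "the final form of the bound is not explicitly known". Kuriki and Spodarev [KS] showed that the heuristic *fails* when the denominator is a single random variable. They pose as an open problem whether it is tail-valid, meaning $\mathbb E\chi(A)/P\to1$, for Worsley's t field [KS, §8].

For conjunctions of independent Gaussian processes, Pham [P1] proved exponential accuracy when $N=1$. He left it open for two correlated processes. For $N\ge2$ he obtained the leading term for independent stationary fields, and recorded the validity of the full approximation as an open question [P2].

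### What is new

**Theorem 1.** There are $C,\gamma>0$, depending only on $M,X,m,n$, such that for all $\nu>N$ and all $u\ge1$,
$$C^{-1}u^Np^n\le P\le Cu^Np^n,$$
$$\Delta\le C\,P\,\Big(1+\frac{u^2}{C\nu}\Big)^{-\kappa/2},\qquad \Delta\le C\,P^{1+\gamma}.$$
Here
$$\kappa=\begin{cases}k/2+1&\text{if } n=1\text{ and } k\ge5,\\ (k-1)/2&\text{in the other cases with } k\ge2,\\ 1/(4n\nu)&\text{if } k=1.\end{cases}$$

Thus the problem in [KS] has a positive answer for every $\nu>N$. For fixed $\nu$ the relative error is $O(u^{-\kappa})$. For $\nu\ge u^2$ it is $O(e^{-cu^2})$, as in the Gaussian case.

**Corollary (Hotelling and Roy fields).** Let $Z$ and $Y$ be $m\times J$ and $\nu\times J$ matrices of independent copies of $X$, with $\nu\ge N+J$. Put $T(t,v)=\sqrt\nu\,|Z(t)v|/|Y(t)v|$ on $M\times S^{J-1}$. The approximation of [TW],
$$\mathbb P(\max T\ge u)\approx\tfrac12\,\mathbb E\chi\{T\ge u\},$$
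satisfies the bounds of Theorem 1 with $n=1$ and with $N$ replaced by $N+J-1$.

Here $\max_vT^2/m$ is Roy's largest root, which is Hotelling's $T^2$ when $m=1$.

The exponent $k/2+1$ is optimal, and the error has a definite sign.

**Theorem 2.** Let $n=1$ and fix $\nu\ge N+5$. Suppose that at some interior point $t_0$, in some chart, $\partial_1^2X(t_0)$ is not a linear combination of $X(t_0)$ and its first derivatives. Then there are $c,C>0$ such that, for all large $u$,
$$c\,u^{-3k/2-1}\le \mathbb E\chi(A)-P\le C\,u^{-3k/2-1}.$$

So these p-values are conservative at high levels. Under the hypotheses of Theorem 2, the error is $o(p)$ exactly when $\nu\ge3N-1$. For a Gaussian field it is always $o(p)$.

For the last result, let $\mathcal C_t$ be the tangent cone of $M$ at $t$, and put
$$\sigma_*^2=\sup_{s\ne t}\ \min_{v\in\mathcal C_t}\frac{\operatorname{Var}\big(X(s)-\rho(s,t)X(t)-dX(t)v\big)}{(1-\rho(s,t))^2}.$$
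This is a form of the critical variance of [TK, TTA].

**Theorem 3.** Let $(X_1,\dots,X_n)$ be centered Gaussian with $\operatorname{Cov}(X_i(s),X_j(t))=\Sigma_{ij}\rho(s,t)$, where $\Sigma$ is a nonsingular correlation matrix. Define $A,P,\Delta$ with $X_i$ in place of $T_i$. Let $\Gamma=\min\{x^\top\Sigma^{-1}x:\text{all }x_i\ge1\}$. Then $\sigma_*<\infty$ and
$$\lim_{u\to\infty}\frac{\log P}{u^2}=-\frac\Gamma2,\qquad \limsup_{u\to\infty}\frac{\log\Delta}{u^2}\le-\frac\Gamma2-\frac1{2\sigma_*^2}.$$

This answers both of Pham's questions, in every dimension. We do not claim that the exponents in Theorem 3, or in the last two cases of Theorem 1, are optimal.

### The method

We start from an idea of Dębicki, Ji and Novikov [DJN, Lemma 4.4], who studied fractional Brownian motion entering an orthant. At the optimal point the individual coordinates have nonzero slopes, and only a positively weighted sum of the slopes vanishes. A second entrance is then controlled by testing just the coordinates whose slope has the unfavourable sign.

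We apply this to the random slopes at a critical point. Selecting a coordinate by the sign of its slope reduces a conjunction to one field. The same picture appears inside a t or F field. At an interior critical point, only one combination of the coordinates of $(Z,Y)$ has zero slope. The slopes of $\nu-1$ other coordinates push $(Z,Y)$ out of the rejection cone. A second entrance forces all these coordinates to be small, which is a small-ball event.

Bounding the error by the number of critical points that are not global maxima is the strategy of [TTA].

## 2. Critical points

Embed $M$ in a Euclidean space so that its diameter is at most 1, and let $d=d(s,t)$ be the Euclidean distance. Our assumptions give $1-\rho(s,t)^2\asymp d^2$.

Fix finitely many charts, each mapping a compact part of $M$ onto a box, and $r_0>0$ such that every ball of radius $r_0$ lies in one of them. In a chart, $s-t\in\mathcal C_t$. Let $\|\cdot\|$ be the $C^2$ norm in these charts, with the Euclidean norm on values. Constants $c,C$ depend only on $M,X,m,n$ unless stated otherwise.

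In this section $f_i$ denotes $T_i$ or $X_i$, and $f=\min_if_i$. Call $t\in A$ *critical* if there are weights $w_i\ge0$ with sum 1 on the *active set* $I=\{i:f_i(t)=f(t)\}$ such that
$$\sum_{i\in I}w_i\,df_i(t)v\le0\qquad\text{for all }v\in\mathcal C_t.\tag{1}$$
A *competitor* of $t$ is a point $s\ne t$ with $f(s)\ge f(t)$. A critical point is *bad* if it has a competitor.

For a relatively open face $S$ of $M$, an index set $I$ and a fixed $i_0\in I$, put
$$\Psi(t,w)=\Big(\sum_{i\in I}w_i\,df_i(t)|_S,\ \big(f_i(t)-f_{i_0}(t)\big)_{i\in I\setminus i_0}\Big),\qquad t\in S,\quad \sum_{i\in I} w_i=1.$$
The domain and the target both have dimension $j+l$, where $j=\dim S$ and $l=|I|-1$.

**Lemma 1.** Almost surely there are finitely many critical points. Each has $f(t)>u$ and positive weights, and gives a nondegenerate zero of the corresponding $\Psi$. The number $\chi(A)$ is a sum of signs $\pm1$ over the critical points, and local maxima have sign $+1$. Consequently
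$$|\chi(A)-1_{A\neq\emptyset}|\le2\,\#\{\text{bad critical points}\}.\tag{2}$$

*Proof.* The underlying Gaussian vector field has nondegenerate 1-jets. By compactness, we can split off from it an independent Gaussian combination of finitely many $C^3$ functions whose 1-jets span at every point. On $\{f>0\}$, the vector $(f_i,df_i)_i$ is a submersive function of the 1-jet.

The parametric transversality theorem therefore shows that almost surely all zeros of $\Psi$ in $\{f>0\}$ are nondegenerate. It also shows that the following systems have no solutions there, since each has one more equation than unknowns:

- $\Psi=0$, with the weights restricted instead to $\sum w_i=0$, $|w|=1$;
- $\Psi=0$ and $f_{i_0}=u$;
- $\Psi=0$ and $f_i=f_{i_0}$, for an index $i\notin I$;
- $\Psi=0$ and $\sum w_i\,df_i(t)v=0$, for a coordinate vector $v$ transverse to $S$.

By the first item, $\{(t,y):0<y\le f(t)\}$ is a manifold with corners. The Jacobian of $\Psi$ is the bordered Hessian of the height $y$ on a face. So $y$ is a Morse function, and by the other items its Lagrange multipliers are nonzero and $u$ is a regular value.

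Morse's theorem for manifolds with corners [AT, Chapter 9] gives $\chi\{y\ge u\}$ as the sum of $(-1)^{\operatorname{index}(-y)}$ over the points with $y>u$ at which $dy\le0$ on the tangent cone. These are the points $(t,f(t))$ with $t$ critical. The compact set $\{y\ge u\}$ deformation retracts onto $A\times\{u\}$.

If some critical point is not bad, it is the unique global maximum and contributes $+1$, and all the others are bad. Otherwise all critical points are bad, and there is at least one when $A\ne\emptyset$. In both cases (2) follows. ∎

We use only the elementary half of the Kac–Rice formula. For a random open set $O$, the inverse function theorem and Fatou's lemma give, in a chart,
$$\mathbb E\,\#\{\text{nondegenerate zeros of }\Psi\text{ in }O\}\le C\liminf_{\delta\to0}\,\delta^{-j-l}\!\int\mathbb E\big[1_O\,1_{|\Psi|\le\delta}\,|\det D\Psi|\big]\,dt\,dw.\tag{3}$$

## 3. A t or F field seen from one point

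Fix $t$ and one copy $(Z,Y)$. Write $Z(t)=R\sin\vartheta\,\hat z$ and $Y(t)=R\cos\vartheta\,\hat y$, where $\hat z,\hat y$ are unit vectors and $0<\vartheta<\pi/2$. Put $q=\tan\vartheta$ and $\tau=\sqrt\nu/R$. Define the following fields, which depend on the base point $t$:
$$U=\sin\vartheta\,\langle\hat z,Z\rangle+\cos\vartheta\,\langle\hat y,Y\rangle,\qquad W=\cos\vartheta\,\langle\hat z,Z\rangle-\sin\vartheta\,\langle\hat y,Y\rangle,$$
$$Z'=Z-\langle\hat z,Z\rangle\hat z,\qquad V=Y-\langle\hat y,Y\rangle\hat y,\qquad U'=U-R\,\rho(\cdot,t).$$

Use orthonormal bases of $\hat z^\perp$ and $\hat y^\perp$. By rotation invariance, $(U',W,Z',V)$ then consists of $m+\nu$ independent copies of $X-\rho(\cdot,t)X(t)$. They are independent of $(Z(t),Y(t))$. Also $R\sim\chi_{m+\nu}$ is independent of $T(t)$.

Expanding the squares gives
$$|Z|^2-q^2|Y|^2=2qUW+W^2+|Z'|^2-q^2\big(W^2+|V|^2\big).\tag{4}$$
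If $T(s)\ge T(t)>0$, this expression is nonnegative at $s$.

Let $G(t)=dW(t)$, regarded as a 1-form as the base point varies. We have $d\vartheta=G/R$, $d\hat z=dZ'/|Z|$ and $d\hat y=dV/|Y|$. Where $T>0$ we have $T=\sqrt\nu\,q$, so
$$dT=\tau\,(1+T^2/\nu)\,G,\tag{5}$$
$$DG=D^2W+\frac1R\Big(\frac1q\,DZ'^{\top}DZ'-q\,DV^\top DV-\nabla U'\,\nabla W^\top\Big).\tag{6}$$

Use a subscript $i$ for the $i$-th copy when needed, and set
$$K=1+\sum_{i=1}^n\|(U_i',W_i,Z_i')\|,\qquad H=1+\frac{R+K}{\sqrt\nu},\qquad L=1+\frac{\|V\|}{\sqrt\nu},\qquad\varepsilon=\frac{\sqrt\nu}u.$$
Let $B=dV(t)/\sqrt\nu$. In an orthonormal basis for the metric $\operatorname{Var}(dX)$, $\sqrt\nu B$ is a standard Gaussian $(\nu-1)\times N$ matrix. Let $\beta$ be the least singular value of $B$.

Three bounds hold uniformly in $t$ and $\nu$. The variable $K$ has a sub-Gaussian tail, since it involves only $n(m+1)$ fields. Every moment of $L$ is bounded, by Minkowski's inequality and $\|V\|^2\le\sum_a\|V^{(a)}\|^2$, where $V^{(a)}$ are the coordinates. Finally $\mathbb E\tau^N\le C$, since $m+\nu>N$.

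**Lemma 2 (selection by slope).** If $s$ is a competitor of a critical point $t$, then for at least one active copy,
$$\frac{|V(s)|^2}{\nu}\le C\,d(s,t)^2\Big(\frac{HK}u+\frac{K^2}{u^2}\Big)\qquad\text{and}\qquad\frac{|V(s)|}{\sqrt\nu}\le CH\varepsilon.\tag{7}$$

*Proof.* We first find an active copy with
$$U(s)W(s)\le C(R+K)K\,d^2.$$
If $d\ge r_0$, any active copy will do. Otherwise work in a chart. By (1) and (5), some active copy has $G(t)(s-t)\le0$. Since $W(t)=0$, Taylor's formula gives $W(s)\le CKd^2$. This suffices if $U(s)\ge0$. If $U(s)<0$, then $U(t)=R>0$ gives $|U(s)|\le C(R+K)d$, and we use $|W(s)|\le CKd$.

For this copy $T(s)\ge T(t)\ge u$, so (4) is nonnegative at $s$ and $1/q\le\varepsilon$. Since $W(s)^2+|Z'(s)|^2\le CK^2d^2$, the first bound follows.

For the second, use $2qUW-q^2W^2\le U^2$ in (4). This gives $q^2|V(s)|^2\le C(R+K)^2$. ∎

For $r,\eta>0$ define the event
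$$\mathcal E(r,\eta)=\big\{\exists s:\ 0<d(s,t)<r,\ \ |V(s)|<\sqrt\nu\,\eta\,d(s,t)\big\}.$$

**Lemma 3 (small balls).** On $\mathcal E(r,\eta)$ we have $\beta\le CL(r+\eta)$. For each fixed $b\ge0$, with $C$ depending also on $b$,
$$\mathbb E[L^b;\mathcal E(r,\eta)]\le C^k(r+\eta)\,\eta^{k-1}.$$

*Proof.* Both claims are trivial if $\eta>1$, so assume $\eta\le1$. For $d(s,t)<r_0$, use a chart translated so that $t=0$. Then
$$\frac{V(s)}{|s|}=\int_0^1DV(\theta s)\frac{s}{|s|}\,d\theta.$$
This differs from $DV(0)s/|s|$ by at most $C\sqrt\nu L|s|$, which gives the bound on $\beta$. If the point $s$ has $d(s,t)\ge r_0$, then $r>r_0$ and that bound is trivial.

The displayed function is $C\sqrt\nu L$-Lipschitz in $(|s|,s/|s|)\in[0,Cr]\times S^{N-1}$. On $\{d\ge r_0\}$, the function $|V|/d$ is $C\sqrt\nu L$-Lipschitz in $s$. For an integer $\lambda\ge1$, take nets of mesh $\eta/\lambda$ in these variables. We obtain a deterministic set of at most $C\lambda^N(r+\eta)\eta^{-N}$ points $s\ne t$. On $\mathcal E(r,\eta)\cap\{\lambda\le L<\lambda+1\}$, one of them satisfies
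$$|\zeta|\le C\sqrt\nu\,\eta,\qquad\text{where }\ \zeta=\frac{V(s)}{\sqrt{1-\rho(s,t)^2}}.$$

The vector $\zeta$ is standard normal in $\mathbb R^{\nu-1}$. A ball of radius $\sqrt\nu$ there has volume at most $C^{\nu-1}$. So this event has probability at most $(C\eta)^{\nu-1}$.

By regression, $V=V^\circ+\zeta\phi$, where $V^\circ$ is independent of $\zeta$ and $\phi$ is deterministic with $\|\phi\|\le C$. Hence every conditional moment of $L$ is bounded on $\{|\zeta|\le C\sqrt\nu\}$. In particular $\mathbb P(L\ge\lambda\mid\zeta)\le C\lambda^{-N-b-2}$ there. Sum over the net and over $\lambda$, and use $\nu\le(N+1)k$. ∎

**Lemma 4 (marginal law).** Let $\bar F$ be the tail function of $T(t)$. For $u\ge1$:

(a) $(1+u^2/\nu)\,|\bar F'(u)|\le2u\bar F(u)$.

(b) $p\ge c\,(1+u^2/\nu)^{-\nu}$.

(c) $\mathbb E[T(t)^N;T(t)>u]\le Cu^Np$.

*Proof.* On $(0,\infty)$ the density is proportional to $y^{m-1}(1+y^2/\nu)^{-(m+\nu)/2}$. This is a nondecreasing multiple of $\varphi(y)=(1+y^2/\nu)^{-(\nu+1)/2}$. We have
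$$-\frac d{dy}\,\frac{(1+y^2/\nu)\varphi(y)}y=(1+y^{-2})\varphi(y),$$
so $\int_u^\infty\varphi\ge(1+u^2/\nu)\varphi(u)/(2u)$. This gives (a). It also gives (b), because $p$ is at least the Student tail and $u\le(1+u^2/\nu)^{\nu/2}$.

The logarithmic derivative of the density, multiplied by $y$, equals $m-1-(m+\nu)y^2/(\nu+y^2)$. For $y^2\ge m$ this is nonincreasing in $\nu$. It is therefore at most $-N-\frac32$ for all $\nu>N$ and all $y\ge y_*$, where $y_*=y_*(m,N)$. Hence $\bar F(\lambda u)\le\lambda^{-N-1/2}\bar F(u)$ for $\lambda\ge1$ and $u\ge y_*$. This proves (c) for $u\ge y_*$. For $u\le y_*$, part (b) gives $p\ge c$, and (c) follows. ∎

We now count critical points. Let $\mathbb E^*$ denote expectation conditional on $\sum_{i\in I}w_iG_i(t)|_S=\psi$, where $|\psi|\le1$ and $w$ is a probability vector.

The conditioning vector is Gaussian with uniformly nondegenerate covariance, and it involves only the fields $W_i$. So under $\mathbb E^*$ the variables $K,R_1,\dots,R_n,V_1,\dots,V_n$ remain independent, and the $R_i,V_i$ keep their laws. By regression, $K$ remains uniformly sub-Gaussian. Put
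$$\Theta=(1+\tau)^NK^{2N+n}L^{2N}.$$

**Proposition 5.** Let $\mathcal B$ be a condition on $(K,R,V)$ that is invariant under rotations of $V$ and holds on an open set of base points $t$. The expected number of critical points at which $\mathcal B$ holds for some copy is at most
$$Cu^Np^n\,\sup\mathbb E^*[\Theta;\mathcal B].$$
The supremum is over charts and over $S,I,t,w,\psi$. If $n=1$, the same bound holds with $\Theta$ replaced by $\Theta\cdot(\beta^2+1/u)$.

*Proof.* Fix a chart, $S$ and $I$. Let $e_i=-\log\bar F(T_i)$, which is standard exponential at each point. Put
$$\widetilde\Psi(t,w)=\Big(\sum_{i\in I}w_iG_i(t)|_S,\ \big(e_i(t)-e_{i_0}(t)\big)_{i\in I\setminus i_0}\Big).$$
By (5), $dT_i$ is a positive multiple of $G_i$. So $\widetilde\Psi$ arises from $\Psi$ by reparametrizing the positive weights and multiplying components by positive functions. Their nondegenerate zeros correspond, and we apply (3) to $\widetilde\Psi$.

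When $T(t)\ge1$, formula (6) reads
$$DG=-\tau\,T\,B^\top B+O\big((1+\tau)K^2\big).\tag{8}$$
By (5) and Lemma 4(a), $|de_i|\le CT_i\tau_iK$. The $w$-derivatives of $\widetilde\Psi$ are $O(K)$. Hadamard's inequality gives
$$|\det D\widetilde\Psi|\le C\Big(\sum_{i\in I}T_i(t)^N\Big)K^{2N+n}\prod_{i=1}^n(1+\tau_i)^NL_i^{2N}.$$

The values $T_i(t)$ are independent of all the other variables here, of the $G_i(t)$, and of $\mathcal B$. On $\{T_i(t)>u\}$ the density of $e_i(t)$ is at most $p$. Thus, by Lemma 4(c),
$$\mathbb E\Big[\sum_{i\in I}T_i(t)^N;\ f(t)>u,\ \max_{i\in I}|e_i-e_{i_0}|\le\delta\Big]\le C\delta^lu^Np^n.$$
The first component of $\widetilde\Psi$ has bounded density. Conditioning on it gives a factor $C\delta^j$ and the expectation $\mathbb E^*$. The factors $(1+\tau_i)^NL_i^{2N}$ of the other copies have bounded expectation. This proves the first claim.

Now let $n=1$. If $j<N$, then $|\det D\widetilde\Psi|\le CT^{N-1}\Theta\le CT^N\Theta/u$. If $j=N$, then by (8) the least singular value of $DG$ is at most $CT(1+\tau)K^2(\beta^2+1/u)$. Both cases give the extra factor. ∎

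Every condition to which we apply Proposition 5 is a union of strict inequalities between quantities continuous in $t$. Each therefore holds on an open set.

## 4. Proof of Theorem 1

**Step 1: the size of $P$.** Proposition 5 with no condition gives $P\le Cu^Np^n$.

For the lower bound, fix $s\ne t$ and put $\sigma^2=1-\rho(s,t)^2$. At the point $s$ write
$$W=\sigma\zeta,\qquad W^2+|V|^2=\sigma^2Q^2,\qquad W^2+|Z'|^2=\sigma^2Q'^2,$$
so that $Q\sim\chi_\nu$ and $Q'\sim\chi_m$. If $T(s)\ge T(t)\ge u$, then (4) gives $q\sigma Q\le2|U(s)\zeta|/Q+Q'$. Hence
$$u\sigma\le\frac{\sqrt\nu}Q\Big(2\,\frac{|U(s)|}{\sqrt\nu}\cdot\frac{\sqrt\nu|\zeta|}Q+Q'\Big).$$

The right side is independent of $T(t)$. The factor $\sqrt\nu/Q$ has a bounded moment of order $N+\frac34$, since $\nu\ge N+1$. The bracket has bounded moments of all orders, since $\zeta/Q$ is a coordinate of a uniform unit vector in $\mathbb R^\nu$. By Hölder's inequality, the right side has a bounded moment of order $N+\frac12$.

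By Markov's inequality and symmetry in $s,t$,
$$\mathbb P(s,t\in A)\le Cp^n\min\{1,(ud)^{-N-1/2}\}.$$
So $\mathbb E(\operatorname{Vol}A)^2\le Cp^nu^{-N}$, while $\mathbb E\operatorname{Vol}A=p^n\operatorname{Vol}M$. The Cauchy–Schwarz inequality gives $P\ge cu^Np^n$. From now on we may replace $u^Np^n$ by $P$ in Proposition 5.

**Step 2: $k\ge2$, all levels.** By Lemma 2, each bad critical point satisfies $\mathcal E(2,\eta_1)$ for some copy, where $\eta_1^2=C(HK/u+K^2/u^2)$.

Let $\delta\in(0,1)$ be a small constant. On the event
$$\{K\le\delta\min(u,\sqrt\nu),\ R\le C\sqrt\nu\}$$
we have $\eta_1^2\le C\delta$. By Lemma 3, this event contributes at most $C2^{-k}$ to $\mathbb E^*[\Theta;\mathcal E(2,\eta_1)]$ if $\delta$ is small enough. By the Gaussian tails of $K$ and $R$, its complement contributes at most $Ce^{-c\min(u^2,\nu)}$. So (2) and Proposition 5 give
$$\Delta\le CP\,e^{-c\min(u^2,\nu)}.\tag{9}$$

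**Step 3: $k\ge2$ and $\varepsilon\le1$.** Put $\eta=C_0H\sqrt\varepsilon$, with $C_0$ a large constant. Since $K/u\le H\varepsilon$, (7) implies
$$|V(s)|<\sqrt\nu\,\min(\eta d,\ \eta^2).\tag{10}$$
We also have
$$\mathbb E^*\big[(1+\tau)^NK^{2N+n}H^{k+2}\big]\le C^k.\tag{11}$$
Indeed, $H\le(1+R/\sqrt\nu)(1+K/\sqrt\nu)$, the $L^a$ norms of $R$ and $K$ are at most $C\sqrt{\nu+a}$, and $R<\sqrt\nu$ when $\tau>1$.

Condition on $(K,R)$ and apply Lemma 3 to $\mathcal E(2,\eta)$. With (11), this gives
$$\Delta\le C^kP\,\varepsilon^{(k-1)/2}.$$

Now let $n=1$ and $k\ge5$. By (10), one of the events
$$\mathcal E_j=\mathcal E(2^j\eta,\,2^{1-j}\eta),\qquad j\ge0,$$
occurs. Take $j=0$ if $d<\eta$, and otherwise take $j$ with $2^{j-1}\eta\le d<2^j\eta$. On $\mathcal E_j$ we have $\beta^2+1/u\le CL^24^j\eta^2$. Given $(K,R)$, Lemma 3 yields
$$\sum_{j\ge0}\mathbb E\big[L^{2N}(\beta^2+1/u);\mathcal E_j\big]\le C^k\eta^{k+2}\sum_{j\ge0}2^{j(4-k)}\le C^k\eta^{k+2}.$$
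The second part of Proposition 5 and (11) now give $\Delta\le C^kP\,\varepsilon^{k/2+1}$.

In both cases $\kappa\ge k/4$. So, for a constant $C_1\ge1$,
$$\Delta\le P\,(C_1\nu/u^2)^{\kappa/2}.\tag{12}$$
If $u^2\ge2C_1\nu$, then $u^2/(C_1\nu)\ge1+u^2/(2C_1\nu)$, and (12) gives the first bound on $\Delta$ in Theorem 1. If $u^2<2C_1\nu$, that bound follows from (9), because $\kappa\le\nu$ implies $(1+u^2/(C\nu))^{-\kappa/2}\ge e^{-u^2/(2C)}$.

**Step 4: $k=1$.** Here $\nu=N+1$ is fixed, and $P\asymp u^{N-n\nu}\le1/u$. For bounded $u$, Proposition 5 with no condition suffices. For large $u$ put $r=u^{-1/(4n\nu)}$.

A critical point with a competitor at distance less than $r$ satisfies $\mathcal E(r,\eta)$, with $\eta$ as in Step 3. By Lemma 3 and Proposition 5, the expected number of such points is at most $CP(r+u^{-1/2})$.

The remaining critical points are $r$-separated, so there are at most $Cr^{-N}$ of them. If one of them is bad, then $\operatorname{diam}A\ge r$.

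Outside an event of probability $Ce^{-c/r^2}$, all $\|(Z_i,Y_i)\|$ are at most $1/r$. If also $\operatorname{diam}A\ge r$, then a fixed $1/u$-net of $M$ contains two points, at distance at least $r/2$, at which every $|Y_i|\le C/(ur)$. The joint density of the values of $X$ at such a pair is at most $C/r$. Therefore
$$\mathbb P(\operatorname{diam}A\ge r)\le Cu^{2N}(ur)^{-2n\nu}r^{-n\nu}\le CP^2r^{-3n\nu}.$$
Altogether,
$$\Delta\le CP\big(r+u^{-1}r^{-N-3n\nu}\big)\le CPr,$$
as required.

**Step 5: power saving.** In all cases $\kappa\ge c\nu$. By Bernoulli's inequality, Lemma 4(b) and $P\ge p^n$,
$$\Big(1+\frac{u^2}{C\nu}\Big)^{-\kappa/2}\le\Big(1+\frac{u^2}\nu\Big)^{-c\nu}\le Cp^c\le CP^{c/n}.\qquad∎$$

**Proof of the Corollary.** Let $X^{(1)},\dots,X^{(J)}$ be independent copies of $X$. The field $\sum_av_aX^{(a)}(t)$ has correlation $\rho(s,t)\langle v,v'\rangle$. It satisfies our assumptions on $M\times\mathbb{RP}^{J-1}$, except that it is defined only up to sign. Choose a sign on each chart.

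The quantities $T$, $|\rho|$, $K$, $L$, $|V(s)|$ and the terms of (4) do not depend on these choices, and every Taylor expansion above takes place in one chart. So the proof of Theorem 1 applies unchanged. The excursion set in $M\times S^{J-1}$ is a double cover of the one in $M\times\mathbb{RP}^{J-1}$, which accounts for the factor $\frac12$. ∎

## 5. Proof of Theorem 2

Constants may now depend on $\nu$. Theorem 1 gives $P\asymp u^{-k}$ and the upper bound. Let $b_0$ be the number of components of $A$. Since
$$\mathbb E\chi(A)-P\ge\mathbb P(b_0\ge2)-\mathbb E|\chi(A)-b_0|,$$
the lower bound follows from the next two lemmas.

**Lemma 6.** $\mathbb E|\chi(A)-b_0|=o(u^{-3k/2-1})$.

*Proof.* Call a critical point *wild* if one of the following holds:

1. $R+K+L>\log u$.
2. $N\ge2$ and $B$ has two singular values below $u^{-1/3}$.
3. Some $s$ with $d(s,t)>u^{-2/5}$ has $|V(s)|<u^{-1}\log^2u$.

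We show that in each case the supremum in Proposition 5 is $o(u^{-k/2-1})$.

In case 1 it is $O(e^{-c\log^2u})$.

In case 2 there is a plane on which $|Bv|\le u^{-1/3}|v|$. This plane projects onto some coordinate plane with bounded inverse. Hence two columns of $B$ each lie within $Cu^{-1/3}$ of the span of the other $N-2$ columns. That span has codimension $k+1$, so the probability is $O(u^{-2(k+1)/3})$. Since $2(k+1)/3>k/2+1$, Hölder's inequality absorbs the weight $L^{2N}$.

In case 3 the event $\mathcal E\big(r,\,2\log^2u/(ur)\big)$ occurs for some $r=2^ju^{-2/5}$ with $j\ge1$. On it $\beta^2+1/u\le CL^2r^2$. Lemma 3 and the second part of Proposition 5 give the bound
$$C\sum_rr^3\Big(\frac{\log^2u}{ur}\Big)^{k-1}\le Cu^{-3(k+1)/5}\log^{2k}u.$$
For $k\ge5$ we have $3(k+1)/5>k/2+1$.

So the expected number of wild points is $o(u^{-3k/2-1})$. Both $|\chi(A)|$ and $b_0$ are at most the number of critical points. It remains to show that, for large $u$, $\chi(A)=b_0$ whenever some critical point $t$ is not wild.

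In that case $\|(Z,Y)\|\le C\log u$. On $A$ we have $|V|\le|Y|\le\varepsilon|Z|\le Cu^{-1}\log u$. So $A$ lies within distance $u^{-2/5}$ of $t$, and we can work in one chart.

Since case 2 fails, there is a hyperplane $\Pi$ such that $|DY(t)v|\ge cu^{-1/3}|v|$ for $v\in\Pi$. On the convex hull of $A$, the matrix $DY$ differs from $DY(t)$ by $O(u^{-2/5}\log u)=o(u^{-1/3})$.

Let $s,s'\in A$ with $s-s'\in\Pi$. Comparing $Y(s)$ with $Y(s')$ gives $|s-s'|\le Cu^{-2/3}\log u$. Linear interpolation then gives $|Y|\le Cu^{-1}\log u$ on the segment $[s,s']$. Along this segment, at unit speed,
$$\big(|Y|^2-\varepsilon^2|Z|^2\big)''\ge cu^{-2/3}-Cu^{-1}\log^2u>0.$$
Thus $|Y|\le\varepsilon|Z|$ on the whole segment. Since $Y\neq0$, $Z$ does not vanish there, and in the Student case it stays positive. So the segment lies in $A$.

Projection along $\Pi$ therefore maps $A$ onto a compact subset of a line, with convex fibres. By the Vietoris–Begle theorem, $A$ has no cohomology in positive degree. Hence $\chi(A)=b_0$. ∎

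**Lemma 7.** $\mathbb P(b_0\ge2)\ge c\,\varepsilon^{3k/2+1}$ for small $\varepsilon$.

*Proof.* We make the map $Y$ nearly fold back on itself, so that it passes close to zero twice.

Regression at $t_0$ gives
$$Y(s)=\rho(s,t_0)Y(t_0)+DY(t_0)v^0(s)+Y^\circ(s).$$
Here $v^0$ is deterministic, with $v^0(t_0)=0$ and $Dv^0(t_0)=\mathrm{Id}$. The residual $Y^\circ$ is independent of $(Y(t_0),DY(t_0))$ and has zero 1-jet at $t_0$.

Use the $C^3$ coordinate $z=v^0(s)/\rho(s,t_0)$ near $t_0$. Divide $Y$ and $Z$ by $\rho(s,t_0)$, which does not change $T$. Then
$$Y(z)=y_0+z_1y_1+g(z),\qquad g(0)=\partial_1g(0)=0.$$
Given $(g,Z)$, the vector $(y_0,y_1)\in\mathbb R^{2\nu}$ has a positive continuous density. By hypothesis, the $N$ vectors
$$\partial_1^2g(0),\ \partial_2g(0),\ \dots,\ \partial_Ng(0)$$
are almost surely linearly independent. Let $E$ be the orthogonal complement of their span. It has dimension $k$.

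Fix such a pair $(g,Z)$ with $Z(0)\ne0$, and with $Z(0)>0$ in the Student case. By Fatou's lemma it suffices to prove the bound conditionally, with constants depending on $(g,Z)$.

Take parameters $z\in\mathbb R^N$, $\omega\in\mathbb R^{N-1}$, $\lambda\in\mathbb R$ and $\alpha_0,\alpha_1\in E$. Their total dimension is $2\nu$. Put $v=(1,\omega)$ and $h=\frac12D^2g(z)[v,v]$. Define $(y_0,y_1)$ by the equations
$$Y(z)=\alpha_0-\lambda h,\qquad DY(z)v=\alpha_1.$$
This is a $C^1$ map fixing the origin. Its differential there is
$$\dot y_0=\dot\alpha_0-\tfrac12\dot\lambda\,\partial_1^2g-\sum_{a\ge2}\dot z_a\partial_ag,\qquad \dot y_1=\dot\alpha_1-\dot z_1\partial_1^2g-\sum_{a\ge2}\big(\dot\omega_a\partial_ag+\dot z_a\partial_1\partial_ag\big).$$
If $\dot y_0=0$, then $\dot\alpha_0$, $\dot\lambda$ and all $\dot z_a$ with $a\ge2$ vanish. If also $\dot y_1=0$, the remaining components vanish. So the map is a local diffeomorphism.

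For a large constant $\Lambda$ and a small constant $\delta$, restrict the parameters to
$$|z|,|\omega|\le\delta,\qquad\Lambda\varepsilon\le\lambda\le2\Lambda\varepsilon,\qquad|\alpha_0|\le\delta\varepsilon,\qquad|\alpha_1|\le\delta\sqrt{\varepsilon/\Lambda}.$$
The corresponding set of $(y_0,y_1)$ has conditional probability at least $c\,\varepsilon^{1+k+k/2}$.

Consider the cylinder of points $z+\theta v+(0,x)$ with $|\theta|\le2\sqrt\lambda$ and $|x|\le\lambda$. On it, Taylor's formula gives
$$Y=\alpha_0+\theta\alpha_1+(\theta^2-\lambda)h+\sum_{a\ge2}x_a\partial_ag(z)+O(\varepsilon^{3/2}),$$
and $|\alpha_0+\theta\alpha_1|\le4\delta\varepsilon$.

At the two points with $\theta=\pm\sqrt\lambda$ and $x=0$, we get $|Y|\le5\delta\varepsilon<\varepsilon|Z|$ if $\delta$ is small. So both points lie in $A$.

On the boundary of the cylinder, and on its middle section $\theta=0$, we have $|\theta^2-\lambda|+|x|\ge\lambda$. There, linear independence gives $|Y|\ge c_0\Lambda\varepsilon-5\delta\varepsilon$, where $c_0>0$ depends only on $g$. This exceeds $\varepsilon|Z|$ if $\Lambda$ is large. Hence the two points lie in different components of $A$. ∎

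## 6. Proof of Theorem 3

Constants may now depend on $\Sigma$. Put $K=1+\sum_i\|X_i-\rho(\cdot,t)X_i(t)\|$.

Let $v(t,s)$ be the minimizer in the definition of $\sigma_*$. It is the projection onto $\mathcal C_t$, in the metric $\operatorname{Var}(dX(t))$, of the vector of regression coefficients of $X(s)$ on $dX(t)$. In particular it is continuous in $t$ along each face.

In a chart, the regression vector is $s-t+O(d^2)$, and $s-t\in\mathcal C_t$. Hence $v(t,s)=s-t+O(d^2)$. It follows that the fields
$$\widetilde X_i^t(s)=\frac{X_i(s)-\rho(s,t)X_i(t)-dX_i(t)\,v(t,s)}{1-\rho(s,t)},\qquad s\ne t,$$
are bounded by $CK$. This shows that $\sigma_*<\infty$.

Let $s$ be a competitor of a critical point $t$. We again select a coordinate by its slope. By (1), some active $i$ has $dX_i(t)\,v(t,s)\le0$. Then
$$X_i(t)\le X_i(s)\le\rho\,X_i(t)+(1-\rho)\widetilde X_i^t(s),$$
so $\widetilde X_i^t(s)\ge X_i(t)>u$. Every bad critical point therefore satisfies
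$$\mathcal B=\Big\{\max_i\sup_{s\ne t}\widetilde X_i^t(s)>u\Big\},$$
and this condition is open along each face.

Apply (3) to $\Psi$. Write $x=(X_i(t))_{i\le n}$. This vector is independent of $K$, of the $dX_i(t)$ and of $\mathcal B$. Moreover,
$$|\det D\Psi|\le C(1+|x|)^NK^{N+n}.$$

Fix a small $\theta>0$, and let constants depend on it. On $\{\min_ix_i>u\}$ the density of $x$ is at most $Ce^{-(\Gamma-\theta)u^2/2}e^{-c|x|^2}$. Thus
$$\mathbb E\big[(1+|x|)^N;\ \min_ix_i>u,\ \max_{i\in I}|x_i-x_{i_0}|\le\delta\big]\le C\delta^le^{-(\Gamma-\theta)u^2/2}.$$

The vector $\sum_{i\in I}w_i\,dX_i(t)|_S$ is uniformly nondegenerate, because $w^\top\Sigma w\ge c$. Condition on its value $\psi$, with $|\psi|\le1$, and write $\mathbb E^*$ as before. Then $K$ remains uniformly sub-Gaussian. Each $\widetilde X_i^t$ remains Gaussian, with variances at most $\sigma_*^2$ and with $\mathbb E^*\sup|\widetilde X_i^t|\le C$.

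For every $\sigma>\sigma_*$, the Borell–TIS inequality and Hölder's inequality give
$$\mathbb E^*[K^{N+n};\mathcal B]\le C_\sigma e^{-u^2/(2\sigma^2)}.$$
By (2) and (3),
$$\Delta\le C_{\theta,\sigma}\exp\Big(-\frac{u^2}2\big(\Gamma-\theta+\sigma^{-2}\big)\Big).$$
Letting $\theta\downarrow0$ and $\sigma\downarrow\sigma_*$ proves the bound on $\Delta$.

The same count without $\mathcal B$ gives $P\le C_\theta e^{-(\Gamma-\theta)u^2/2}$. Finally,
$$P\ge\mathbb P\big(\min_iX_i(t)\ge u\big)=e^{-\Gamma u^2/2+o(u^2)}.\qquad∎$$
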